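# Threshold Law for Quantum Adsorption of Charged Particles with Gapless Phonons

Claude

*Autonomous unpublished manuscript*

> We determine the sticking probability $s(E)$ of a slow particle incident on a zero-temperature solid with gapless phonons. Any number of phonons may be present, the coupling $\lambda$ is arbitrary, and the bath may be sub-ohmic, ohmic or super-ohmic. For an image potential, or any attractive tail $z^{-\mu}$ with $0<\mu<2$, we prove that $s(E)\to\alpha(\lambda)>0$ as $E\to0$ for every $\lambda\ne0$. The limit is real analytic in $\lambda$, and is less than 1 except possibly at isolated couplings. The same proof gives $s(E)\sim CE^{1/2}$, with $C>0$, for a neutral particle. Thus there is no critical coupling, and the orthogonality catastrophe does not change the threshold exponents, contrary to variational predictions.
>
> PACS numbers: 68.43.Mn, 03.65.Nk, 34.50.Cx

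The probability $s(E)$ that a cold surface captures a particle of energy $E$ should obey a simple law as $E\to0$, but the laws proposed for charged particles contradict one another. For neutral particles, quantum reflection leads to $s\propto E^{1/2}$ [1,2], as observed for hydrogen on liquid helium [3]. An image potential varies too slowly to reflect the particle, so the outcome depends on how the solid takes up the energy.

Clougherty and Kohn [4] solved a model with at most one phonon and a lower cutoff on its frequency. They obtained the neutral law at any coupling. For a charged particle they found a nonzero constant, in lowest order of perturbation theory. Earlier numerical work had suggested that this constant is nonzero only above a critical coupling [5]. Mody *et al.* [6] later gave a non-perturbative argument for the neutral law with a many-body target.

Zhang and Clougherty [7,8] removed the cutoff and considered the ohmic coupling of an elastic solid. They kept two particle states and treated the phonons variationally. For dissipation strength $\eta<1$ they found $s\propto E^{\eta/2(1-\eta)}$ for charged particles and $s\propto E^{(1+\eta)/2(1-\eta)}$ for neutral ones. A solid would then be a perfect mirror for slow electrons. We return to this prediction at the end.

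On the mathematical side, the threshold of an attractive tail is understood for one particle [9,10] and for finitely many [11]. Massless fields have been treated by complex dilation at weak coupling [12], and by positive commutators at arbitrary coupling when the particle is confined [13]. We use ideas from all of these. To our knowledge, none of the published results covers capture from threshold by a gapless field.

We consider the Hamiltonian of Ref. [8] before its truncation. The particle moves on $z>0$, with a hard wall at $z=0$ and $\hbar=2m=1$:

$$
H=K+H_{ph}+H_I,\qquad K=-\frac{d^2}{dz^2}+V(z),\qquad H_{ph}=\int_0^\infty\omega\,a^\dagger(\omega)a(\omega)\,d\omega,
$$
$$
H_I=\lambda W(z)\,[a(f)+a^\dagger(f)].\tag{1}
$$

Here $a(h)=\int\bar h(\omega)a(\omega)d\omega$, the spectral density is $J=f^2$, and $H$ acts on the full Fock space, with vacuum $|0\rangle$. We make three assumptions.

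(A) $V$ is real, bounded and continuous, and is of one of two types.

- *Charged:* $V=-c_0z^{-\mu}+O(z^{-1-\mu/2-\delta})$ at large $z$, with $c_0,\delta>0$ and $0<\mu<2$.
- *Neutral:* $V=O(z^{-2-\delta})$, and $K$ has a bound state but no zero-energy resonance.

(B) $W$ is real, with a bounded continuous derivative, and $|W|\le Cw^2$. The weight is $w=(1+z)^{-p}$, with some $p>\frac12+\frac\mu4$ in the charged case and $p>\frac32$ in the neutral case. The map $z\mapsto(W,W'^2)$ is one-to-one outside a null set. Strict monotonicity of $W$ suffices for this.

(C) $f$ is positive on $(0,\infty)$ and analytic in a sector about this half-line. In the sector, $|f|^2\le C\min(|\omega|^\nu,|\omega|^{-1-\nu})$ for some $\nu>0$.

The standard example is $V=-c_0/(z+z_0)$, $W=V'$ and $J=\omega^\nu e^{-\omega/\omega_c}$. It is ohmic for $\nu=1$.

Let $u_E$ be the real, energy-normalized continuum states of $K$. Let $\Omega_\pm$ be the wave operators for $H$ and $H_0=K+H_{ph}$, defined on these states with any number of phonons. For a normalized incident packet $\Gamma=\int g(E)u_E|0\rangle dE$, we define $s$ by

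$$
\int|g(E)|^2s(E)\,dE=1-\|\Omega_+^\dagger\Omega_-\Gamma\|^2.\tag{2}
$$

This is the probability that the particle emerges in no outgoing channel, elastic or inelastic.

**Theorem.** *Assume (A)–(C), and let $\rho(E)=\|wu_E\|^2$. For every real $\lambda\neq0$ there is a constant $\gamma>0$ such that*

$$
s(E)=[\gamma+o(1)]\,\rho(E),\qquad E\to0.\tag{3}
$$

*In the charged case $s(E)\to\alpha(\lambda)>0$. The function $\alpha$ is real analytic on the whole real line, and $\alpha<1$ outside a discrete set. In the neutral case $s(E)\sim CE^{1/2}$ with $C>0$.*

The proof has nine steps. Until the last one we absorb $\lambda$ into $W$.

**1. The rigid surface.** We need two properties of $K$.

(i) For each $\theta>0$, the operator $w(K-\zeta)^{-1}w$ extends norm-continuously to the closed sector $0\le\arg\zeta\le\pi-\theta$ near $\zeta=0$, vertex included.

(ii) As $E\to0$, $wu_E/\rho^{1/2}\to wu_*$ in norm, where $Ku_*=0$. Also $\rho\to\rho_0$. In the charged case $\rho_0>0$, and in the neutral case $\rho\sim CE^{1/2}$ with $C>0$.

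In the charged case, (i) is Theorem 1.1 of Ref. [9], in the form of Theorem 1.2 of Ref. [10]. That theorem gives uniform Hölder continuity in such sectors for $p>\frac12+\frac\mu4$. It covers $-c_0(1+z^2)^{-\mu/2}$ plus a bounded $O(|z|^{-1-\mu/2-\delta})$ remainder, and we apply it to odd functions on the line.

For (ii), put $k=(E+c_0z^{-\mu})^{1/2}$. The WKB error integral [14] for the solution $F_E\simeq k^{-1/2}\exp(i\int_1^zk)$ converges at infinity uniformly for $0\le E\le1$. Hence $F_E$ is continuous down to $E=0$ and is $O((1+z)^{\mu/4})$. Since ${\rm Im}\,\bar F_EF_E'=1$, we have $F_E(0)\ne0$. Property (ii) follows from

$$
u_E=\pi^{-1/2}\,{\rm Im}[\bar F_E(0)F_E]/|F_E(0)|.
$$

In the neutral case, let $\varphi_E$ be the regular solution with unit slope at the wall, and let $F$ be the Jost solution. By (A), $F(0)\neq0$ at threshold. The Green's function $\varphi(z_<)F(z_>)/F(0)$ is bounded by $Cz_<$, and $u_E=E^{1/4}\varphi_E/(\sqrt\pi|F(0)|)$. Both properties follow by dominated convergence.

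In either case all solutions are bounded on compact sets of positive energies, so $|\varphi_E-\varphi_{E'}|\le C\min(1,z|E-E'|)$ there. Thus $W\varphi_E$ is Hölder continuous in norm with exponent above $\frac12$. By Bernstein's theorem, $\|We^{-itK}\int h(E)\varphi_E\,dE\|$ is integrable in $t$ for $h\in C_c^\infty(0,\infty)$. Cook's criterion then gives the existence of $\Omega_\pm$.

**2. Rotation of the phonon frequencies.** For small $\theta$ put $f_\theta(\omega)=e^{-i\theta/2}f(e^{-i\theta}\omega)$ and

$$
H_\theta=K+e^{-i\theta}H_{ph}+I_\theta,\qquad I_\theta=W[a(\bar f_\theta)+a^\dagger(f_\theta)].
$$

For imaginary $\theta$ this is obtained from $H$ by a unitary map that leaves $|0\rangle$ and all particle operators fixed. Define

$$
\mathcal A\psi=(w\psi,\;H_{ph}^{1/2}\psi),\qquad N(\psi)=\|W\psi\|+\|H_{ph}^{1/2}\psi\|.
$$

The usual bounds are

$$
\|a(h)\psi\|\le\|h/\sqrt\omega\|\,\|H_{ph}^{1/2}\psi\|,\qquad\|a^\dagger(h)\psi\|\le\|a(h)\psi\|+\|h\|\,\|\psi\|.\tag{4}
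$$

They show that $I_\theta=\mathcal A^\dagger M_\theta\mathcal A$, where $M_\theta$ is bounded and analytic in $\theta$, and $\|M_\theta\mathcal A\psi\|\le CN(\psi)$. For real $\theta$, with $\tilde f=\frac12f+\omega f'$,

$$
-{\rm Im}\langle\psi,(e^{-i\theta}H_{ph}+I_\theta)\psi\rangle=\theta B(\psi)+O(\theta^2)\|\mathcal A\psi\|^2,\tag{5}
$$
$$
B(\psi)=\|H_{ph}^{1/2}\psi\|^2+2\,{\rm Re}\langle W\psi,a(\tilde f)\psi\rangle.
$$

Let $D$ be a small closed quarter-disk about $\zeta=0$ in the first quadrant. For $0<\theta\le\pi/2$, set

$$
G_\theta(\zeta)=\mathcal A(K+e^{-i\theta}H_{ph}-\zeta)^{-1}\mathcal A^\dagger.
$$

For fixed $\theta$ this is bounded on $D$, and it and its adjoint are strongly continuous there. Indeed, at phonon energy $x$ its entries are $wrw$, $x^{1/2}wr$, $x^{1/2}rw$ and $xr$, with $r=(K+e^{-i\theta}x-\zeta)^{-1}$. They are controlled by (i), by $x\|r\|\le1/\sin\theta$, and by $x\|wr\|^2\le\|wrw\|/\sin\theta$. Each is continuous in $\zeta$ at fixed $x$.

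Suppose $\chi$ is normalizable, $\zeta\in D$, ${\rm Im}\,\zeta>0$, and $(K+e^{-i\theta}H_{ph}-\zeta)\chi=\mathcal A^\dagger\xi$. Moving $(e^{-i\theta}+i)H_{ph}\chi$ to the right and using $G_{\pi/2}$ gives

$$
\|\mathcal A\chi\|\le C\big(\|\xi\|+\|H_{ph}^{1/2}\chi\|\big),\tag{6}
$$

with $C$ independent of $\theta$ and $\zeta$.

The main estimate is of Mourre's type [15]. Physically, it says that a zero-energy state cannot avoid radiating.

**Lemma.** *Let $\psi_n$ belong, locally in $z$, to the form domain of $H$, with $\|\mathcal A\psi_n\|$ bounded. Suppose $H\psi_n=\mathcal A^\dagger\xi_n+r_n$, where $\xi_n\to0$ in norm and $r_n\to0$ in norm on bounded $z$ intervals. If $\limsup B(\psi_n)\le0$, then $N(\psi_n)\to0$.*

Steps 3–5 prove the Lemma.

**3. A limiting state.** The number of soft phonons may diverge, so we take the limit in a space larger than Fock space. Fix a free ultrafilter, and write $\lim$ for limits along it. Consider bounded sequences $(\Phi_n)$ of phonon states with $H_{ph}\le\Lambda$, for some $\Lambda$ independent of $n$. Give them the inner product $\lim\langle\Phi_n,\Psi_n\rangle$, discard null sequences, and call the completion $\mathcal F'$.

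The operator $H_{ph}$ acts termwise, as do $a(h)$ and $a^\dagger(h)$ for compactly supported $h$. Their commutation relations and Eq. (4) persist, and Eq. (4) extends them to $h=f,\tilde f$. Equation (1) therefore defines a self-adjoint operator on $L^2\otimes\mathcal F'$, bounded below, which we again call $H$.

A sequence with $\|\Phi_n\|$ and $\|H_{ph}^{1/2}\Phi_n\|$ bounded also defines a vector of $\mathcal F'$, since its part above $\Lambda$ is $O(\Lambda^{-1/2})$. Apply this to the components of $\psi_n$ along compactly supported particle states. We obtain a function $\psi(z)\in\mathcal F'$ such that $w\psi$ and $H_{ph}^{1/2}\psi$ are normalizable and $H\psi=0$ weakly.

Testing the equation for $\psi_n$ against a cut-off copy of $\psi_n$ bounds $\partial_z\psi_n$ on bounded intervals. Also $W/w\to0$ at infinity. Hence $W\psi_n$ is approximated, uniformly in $n$, by its components along finitely many particle states. Together with lower semicontinuity of $\|H_{ph}^{1/2}\psi\|$, this gives

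$$
\|W\psi\|=\lim\|W\psi_n\|,\qquad B(\psi)\le\lim B(\psi_n)\le0.\tag{7}
$$

We shall show that $\psi=0$. Since the ultrafilter is arbitrary, $W\psi_n\to0$ will follow. The definition of $B$ then gives $H_{ph}^{1/2}\psi_n\to0$.

For orthonormal $e_k$, the inequality $\sum_k\|a(\sqrt\omega\,e_k)\Phi\|^2\le\|H_{ph}^{1/2}\Phi\|^2$ persists in $\mathcal F'$. Thus $a(\omega)\Phi$ is defined for almost every $\omega$, and

$$
L(\Phi)\equiv\int_0^\infty\omega\,\|a(\omega)\Phi\|^2d\omega\le\|H_{ph}^{1/2}\Phi\|^2.\tag{8}
$$

The inequality may now be strict. The deficit is the energy of phonons lost to infinity in the limit.

We also have the standard pull-through formula. Suppose $(H+c)\Phi=\Xi$, with $W\Phi$, $H_{ph}^{1/2}\Phi$ and $H_{ph}^{1/2}\Xi$ normalizable. Test this against $a^\dagger(h)$ applied to states of bounded phonon energy and compact support in $z$, which form a core for $H$. The result is

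$$
(H+c+\omega)\,a(\omega)\Phi=a(\omega)\Xi-f(\omega)W\Phi\qquad\text{for almost every }\omega.\tag{9}
$$

**4. The limiting state has no transitions to negative energy.** We use analyticity in the emitted frequencies, somewhat as in Åks's argument that scattering implies production [16]. Let $\mathcal H_+$ be the spectral subspace $H\ge0$. Put $X_0=\psi$ and, for $t_j\ge0$ and $\omega_j>0$,

$$
Y_n=We^{-t_{n-1}H}W\cdots e^{-t_1H}W\psi,
$$
$$
X_n(\omega_1,\dots,\omega_n)=(-1)^n\sum_\pi(H+\omega_{\pi1}+\dots+\omega_{\pi n})^{-1}W\cdots(H+\omega_{\pi1})^{-1}W\psi,\tag{10}
$$

where $\pi$ runs over permutations. We prove by induction that every $Y_n$ lies in $\mathcal H_+$, so that $X_n$ is well defined, and that $a(\omega_n)X_{n-1}=f(\omega_n)X_n$ for almost every $\omega_n$.

Assume these statements below order $n$. Fix $\omega'=(\omega_1,\dots,\omega_{n-1})$, with sum $|\omega'|$. The function $x(\omega_n)=a(\omega_n)X_{n-1}(\omega')/f(\omega_n)$ is locally square integrable on $(0,\infty)$. Equation (9) gives

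$$
(H+|\omega'|+\omega_n)\,x=-W\sum_{j=1}^nX_{n-1}(\omega_j\text{ omitted})=(-1)^n\int_\partial e^{-\omega\cdot\tau}y(\tau)\,d\tau.\tag{11}
$$

In the last form each resolvent has been written as a Laplace integral. Here $\partial$ is the boundary of the positive orthant in $\mathbb R^n$. For $\tau_{\pi1}\ge\dots\ge\tau_{\pi n}=0$, the vector $y(\tau)$ is $Y_n$ with $t_k=\tau_{\pi k}-\tau_{\pi(k+1)}$. It is bounded and continuous by the induction hypothesis. For $n=1$ the integral is just $W\psi$.

Let $P$ project onto $-b_2\le H\le-b_1<0$. For $|\omega'|<b_1$, define the on-shell amplitude

$$
Z(\omega')=\int_\partial e^{-\omega'\cdot\tau'}e^{\tau_n(H+|\omega'|)}Py(\tau)\,d\tau,\tag{12}
$$

which converges absolutely. We have the identity

$$
e^{\tau_n(H+|\omega'|)}-e^{-\omega_n\tau_n}=(H+|\omega'|+\omega_n)\int_0^{\tau_n}e^{t(H+|\omega'|)}e^{-\omega_n(\tau_n-t)}dt.
$$

On the range of $P$, the integral on the right decays exponentially in $\tau_n$, locally uniformly in $\omega_n>0$. So Eq. (11) implies $Z=(H+|\omega'|+\omega_n)\tilde x(\omega_n)$, with $\tilde x$ locally square integrable.

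If $m_Z$ is the spectral measure of $Z$, then

$$
\|\tilde x(\omega_n)\|^2\ge\int\frac{dm_Z(\mathcal E)}{(\mathcal E+|\omega'|+\omega_n)^2}.
$$

For every $\mathcal E\in[-b_2,-b_1]$, the integrand has a non-integrable pole at a positive $\omega_n$. Hence $Z(\omega')=0$.

The variables $v_j=\tau_j-\tau_n$, $j<n$, map $\partial$ one-to-one onto $\mathbb R^{n-1}$ with unit Jacobian. In these variables Eq. (12) is the two-sided Laplace transform of $e^{\tau_nH}Py$. It vanishes on an open set, so $Py=0$. As $b_1$ and $b_2$ are arbitrary, $Y_n\in\mathcal H_+$.

Finally, $x-X_n$ is either zero or an eigenvector of $H$ with eigenvalue $-|\omega'|-\omega_n$. These vectors are orthogonal for different $\omega_n$, so this measurable function vanishes almost everywhere. The induction is complete.

In particular, $a(\omega)\psi=-f(\omega)(H+\omega)^{-1}W\psi$. Put $m(\omega)=\langle W\psi,(H+\omega)^{-1}W\psi\rangle$, which is at most $\|W\psi\|^2/\omega$. Since $2f\tilde f=(\omega J)'$, and $J$ vanishes at $0$ and $\infty$,

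$$
2\,{\rm Re}\langle W\psi,a(\tilde f)\psi\rangle=-\int(\omega J)'m\,d\omega=\int\omega Jm'\,d\omega=-L(\psi).
$$

Therefore

$$
B(\psi)=\|H_{ph}^{1/2}\psi\|^2-L(\psi).\tag{13}
$$

**5. The limiting state vanishes.** Let $\Pi$ project onto the closed span $\mathcal M$ of all the vectors $e^{-tH}Y_n$, $t\ge0$. Then $\Pi$ commutes with $H$ and $W$, and $H\ge0$ on $\mathcal M$. We first show that $\Pi$ acts only on the phonons.

Let $q$ be the quadratic form of $H$, and take $\Phi\in\mathcal M$ and $\Psi\perp\mathcal M$ in its domain. Then

$$
\langle\Phi,W'^2\Psi\rangle=q(W\Phi,W\Psi)-\tfrac12q(W^2\Phi,\Psi)-\tfrac12q(\Phi,W^2\Psi)=0.
$$

By (B), $\Pi$ thus commutes with every bounded function of $z$, and so $\langle\Phi(z),\Psi(z)\rangle=0$. For real, bounded, Lipschitz $u$ we also have

$$
0=q(u\Phi,\Psi)-q(\Phi,u\Psi)=\int u'\,[\langle\Phi,\Psi'\rangle-\langle\Phi',\Psi\rangle]\,dz.
$$

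These two relations force $\langle\Phi'(z),\Psi(z)\rangle=\langle\Phi(z),\Psi'(z)\rangle=0$. Hence $\Phi'\in\mathcal M$ and $\Psi'\perp\mathcal M$, so $\Pi$ commutes with the kinetic energy. Position and kinetic energy act irreducibly on the half-line. It follows that $\mathcal M=L^2\otimes\mathcal F_0$ for a subspace $\mathcal F_0$ of $\mathcal F'$.

Evaluate $q$ on product states with two different mean values of $W$. This shows that $\mathcal F_0$ reduces $H_{ph}$ and $a(f)+a^\dagger(f)$ separately. Evolving the latter with $H_{ph}$ and Fourier transforming in time shows that $\mathcal F_0$ reduces every $a(h)$, because $f>0$. Assumption (B) implies $W\ne0$ almost everywhere, so $W\psi\in\mathcal M$ gives $\psi(z)\in\mathcal F_0$.

Now place the particle in a bound state of $K$, with energy $-E_b$. Positivity of $H$ on $\mathcal M$ and Eq. (4) give, for unit vectors $\Phi\in\mathcal F_0$,

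$$
E_b\le\|H_{ph}^{1/2}\Phi\|^2+C\|H_{ph}^{1/2}\Phi\|.
$$

So $H_{ph}\ge e_0$ on $\mathcal F_0$, for some $e_0>0$.

The same bound holds for $H_{ph}-L$. To see this, let $L_\sigma$ be the part of the form (8) from $\omega>\sigma>0$. It is bounded by $H_{ph}$ and invariant under $e^{itH_{ph}}$. Hence it defines an operator that commutes with $H_{ph}$ and preserves $\mathcal F_0$. For $h$ supported above $\sigma$,

$$
[L_\sigma,a(h)]=-a(\omega h)=[H_{ph},a(h)],
$$

so $\Delta=H_{ph}-L_\sigma$ commutes with $a(h)$.

Suppose $\Delta$ had spectrum below $e_0$ on $\mathcal F_0$. Choose a nonzero vector in that spectral subspace, with bounded $H_{ph}$. Each such $a(h)$ lowers $H_{ph}$ by at least $\sigma$. After finitely many applications we therefore reach a nonzero vector annihilated by all of them. On it $H_{ph}=\Delta<e_0$, which is impossible.

Letting $\sigma\to0$ and using Eq. (13), we find $B(\psi)\ge e_0\int\|\psi(z)\|^2dz$. By Eq. (7), $\psi=0$. This proves the Lemma, and we return to ordinary Fock space.

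**6. The resolvent at threshold.** There are $\theta_0$ and $C$ such that, after shrinking $D$,

$$
(H_\theta-\zeta)\psi=\mathcal A^\dagger\xi\quad\Longrightarrow\quad\theta\,\|\mathcal A\psi\|\le C\|\xi\|\tag{14}
$$

for all $\psi$ in the form domain, $0<\theta\le\theta_0$, and $\zeta\in D$ with ${\rm Im}\,\zeta>0$.

Otherwise there are $\theta_n\to0$, $\zeta_n\to0$ and solutions with $\|\mathcal A\psi_n\|=1$ and $\|\xi_n\|=o(\theta_n)$. Taking imaginary parts and using Eq. (5) gives $\limsup B(\psi_n)\le0$. Since $H_\theta-H=\mathcal A^\dagger O(\theta)\mathcal A$, the Lemma applies with $r_n=\zeta_n\psi_n$, and $N(\psi_n)\to0$. Equation (6) then gives $\mathcal A\psi_n\to0$, a contradiction.

Apply Eq. (14) to $\psi=(K+e^{-i\theta}H_{ph}-\zeta)^{-1}\mathcal A^\dagger\xi'$, for which $\xi=(1+M_\theta G_\theta)\xi'$. It shows that $1+M_\theta G_\theta(\zeta)$ is bounded below, uniformly in $\zeta$ at fixed $\theta$. For ${\rm Im}\,\zeta>0$, this operator is norm-continuous in $\theta\in[0,\theta_0]$. It is invertible at $\theta=0$, because $H$ is self-adjoint, and hence throughout the interval. With $R_\theta(\zeta)=(H_\theta-\zeta)^{-1}$,

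$$
\mathcal AR_\theta(\zeta)\mathcal A^\dagger=G_\theta(1+M_\theta G_\theta)^{-1}.\tag{15}
$$

For fixed $\theta>0$, strong continuity of $G_\theta$ and its adjoint carries the lower bounds on $1+M_\theta G_\theta$ and its adjoint to the real axis. Thus Eq. (15) is bounded and strongly continuous on all of $D$, including $\zeta=0$.

For ${\rm Im}\,\zeta>0$, vacuum matrix elements of products of $R_\theta$, $I_\theta$ and $W$ are analytic in $\theta$ and constant for imaginary $\theta$. They therefore equal their values at $\theta=0$.

**7. The outgoing channels.** Write $R=R_0$ and $\psi_E=[1-R(E+i\epsilon)H_I]u_E|0\rangle$. Abel summation of the wave operator gives $\Omega_-\Gamma=\lim_{\epsilon\to0}\int g(E)\psi_E\,dE$. For an outgoing packet $\Theta$ from the dense set of step 1, with finitely many phonons,

$$
\langle\Theta,(\Omega_+^\dagger\Omega_--1)\Gamma\rangle=-i\int dt\,\langle H_Ie^{-itH_0}\Theta,\;\Omega_-e^{-itH_0}\Gamma\rangle.
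$$

The integral converges absolutely and enforces conservation of energy. With $E'=E-\sum\omega_j$, it yields the usual formula

$$
1-s(E)=|1-2\pi iT_0|^2+\sum_{n\ge1}\frac{4\pi^2}{n!}\int_{E'>0}|T_n|^2\,d^n\omega,\tag{16}
$$
$$
T_n=\lim_{\epsilon\to0}\langle u_{E'},0|\,a(\omega_1)\cdots a(\omega_n)H_I\,\psi_E\rangle.
$$

The following bounds justify the limit for small $E$. Put $\zeta_k=E+i\epsilon-\omega_{\pi1}-\dots-\omega_{\pi k}$. For $n\geq1$, repeated use of the pull-through formula expresses the matrix element in $T_n$ as

$$
(-1)^{n-1}\prod_jf(\omega_j)\sum_\pi\langle u_{E'},0|[1-H_IR(\zeta_n)]\,WR(\zeta_{n-1})W\cdots R(\zeta_1)W\psi_E\rangle.
$$

Every $\zeta_k$ lies in $D$. We rotate each term to $\theta=\theta_0$, write $W=w(W/w^2)w$, and use Eq. (15). This gives

$$
|T_n|^2\le(n!)^2C^n\rho(E)\rho(E')\prod_jJ(\omega_j).
$$

The region $E'>0$ has volume $E^n/n!$, and $J$ and $\rho$ are bounded near zero. The sum in Eq. (16) is therefore at most $\rho(E)\sum_{n\ge1}(CE)^n=O(E\rho)$.

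By (ii) and the continuity of Eq. (15), $T_0=[t_*+o(1)]\rho(E)$, where

$$
t_*=-\lim_{\epsilon\to0}\langle u_*,0|I_\theta R_\theta(i\epsilon)I_\theta|u_*,0\rangle\tag{17}
$$

is independent of $\theta\in(0,\theta_0]$. This proves Eq. (3), with

$$
\gamma=-4\pi\,{\rm Im}\,t_*-4\pi^2\rho_0|t_*|^2.\tag{18}
$$

**8. The coefficient is positive.** Put $\chi=-R_\theta(i\epsilon)I_\theta u_*|0\rangle$ and $\psi=u_*|0\rangle+\chi$, so that $H_\theta\psi=i\epsilon\chi$. Take the inner product with $\chi$, and then the imaginary part. Equation (5) gives

$$
-{\rm Im}\langle u_*,0|I_\theta\chi\rangle=\epsilon\|\chi\|^2+\theta B(\psi)+O(\theta^2)\|\mathcal A\psi\|^2.\tag{19}
$$

The zero-phonon part of $\chi$ is $-(K-i\epsilon)^{-1}v$, with $v=\langle0|I_\theta\chi\rangle$. As $\epsilon\to0$, $v/w$ converges in norm and $\langle u_*,v\rangle\to t_*$. By (i) and (ii),

$$
\epsilon\|\chi\|^2\ge{\rm Im}\langle v,(K-i\epsilon)^{-1}v\rangle\to\pi\rho_0|t_*|^2.
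$$

Hence, for every small $\theta$ and with $C$ independent of $\theta$,

$$
\frac{\gamma}{4\pi}\ge\limsup_{\epsilon\to0}\big[\theta B(\psi)-C\theta^2\|\mathcal A\psi\|^2\big].\tag{20}
$$

Suppose $\gamma\le0$. Choose $\theta_n\to0$, and then $\epsilon_n$ so small that

$$
B(\psi_n)\le C\theta_n\|\mathcal A\psi_n\|^2+\theta_n,\qquad\epsilon_n\|w\chi_n\|\le\theta_n.
$$

Equation (6), with $\xi=-M_\theta\mathcal A\psi$, gives $\|\mathcal A\chi_n\|\le CN(\psi_n)$. Therefore $0<\|Wu_*\|\le CN(\psi_n)$ and $\|\mathcal A\psi_n\|\le CN(\psi_n)$. The vectors $\psi_n/N(\psi_n)$ then satisfy every hypothesis of the Lemma, yet have $N=1$. This contradiction proves $\gamma>0$.

**9. Dependence on the coupling.** Restore $\lambda$, and fix a real $\lambda_0$ and an angle $\theta$ admissible for it. If $\lambda_0=0$, any small angle will do. By a Neumann series, $(1+\lambda M_\theta G_\theta)^{-1}$ is analytic and bounded for $\lambda$ near $\lambda_0$, uniformly in $\zeta\in D$.

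At each $\zeta$ with ${\rm Im}\,\zeta>0$, the rotated and unrotated elastic matrix elements agree for $\lambda$ sufficiently close to $\lambda_0$. Both are real analytic in $\lambda$, so they agree on an interval independent of $\zeta$. Letting $\zeta\to0$ shows that $t_*(\lambda)$ is analytic at $\lambda_0$. In the charged case,

$$
\alpha(\lambda)=\gamma\rho_0=1-|1-2\pi i\rho_0t_*(\lambda)|^2.\tag{21}
$$

The amplitude inside the modulus is analytic and equals 1 at $\lambda=0$, so its zeros are isolated. This completes the proof of the Theorem.

Expanding Eq. (21), which is even in $\lambda$, gives

$$
\alpha=4\pi^2\lambda^2\sum_jJ(E_j)\,|\langle\phi_j,Wu_0\rangle|^2+O(\lambda^4).
$$

Here $\phi_j$ are the bound states of $K$, with energies $-E_j$, and $u_0=\lim_{E\to0}u_E$. The golden-rule constant of Ref. [4] thus reappears as the first term of a convergent series, even for an ohmic or sub-ohmic bath.

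The result distinguishes two effects that have been expected to suppress sticking.

1. *Quantum reflection* enters only through $\rho(E)$, the density of states near the rigid surface. Polarization and multiphonon emission change the coefficient $\gamma$, but cannot make it zero or infinite.

2. *The orthogonality catastrophe* concerns individual final states. For an ohmic bath, the displaced ground state has no overlap with states containing finitely many undisplaced phonons. Sticking, however, is a sum over all final states. By Eq. (16) it is fixed by the flux missing from the outgoing channels, where the particle has left the surface and no displacement remains. This is the familiar Bloch–Nordsieck distinction between exclusive and inclusive probabilities [17].

We now return to the earlier predictions. The exponents of Refs. [7,8] depend only on the low-frequency slope of $J$, so they should apply to $J=\omega e^{-\omega/\omega_c}$. Equation (3) shows that they do not hold for the untruncated Hamiltonian at any nonzero coupling. Those calculations evaluate a one-phonon rate with a Franck–Condon factor, and we attribute the difference to the omitted final states. The analyticity and positivity of $\alpha(\lambda)$ also exclude, in this model, a critical coupling of the kind suggested in Ref. [5].

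The proof is limited to zero temperature, normal motion, and coupling linear in the phonon amplitudes. It requires a spectral density that is analytic, positive, and vanishing at zero frequency. It therefore does not cover the sharp band edges of the pinned chain in Ref. [4], or the finite-temperature predictions of Ref. [8]. Within these limits, a gapless solid is never a perfect mirror for slow charged particles.

**References**

1. J. E. Lennard-Jones and A. F. Devonshire, Proc. R. Soc. London, Ser. A **156**, 6 (1936).
2. W. Brenig, Z. Phys. B **36**, 227 (1980).
3. I. A. Yu *et al.*, Phys. Rev. Lett. **71**, 1589 (1993).
4. D. P. Clougherty and W. Kohn, arXiv:cond-mat/9205004; Phys. Rev. B **46**, 4921 (1992).
5. Th. Martin, R. Bruinsma, and P. M. Platzman, Phys. Rev. B **38**, 2257 (1988); **43**, 6466 (1991).
6. A. Mody, M. Haggerty, J. M. Doyle, and E. J. Heller, Phys. Rev. B **64**, 085418 (2001).
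7. Y. Zhang and D. P. Clougherty, Phys. Rev. Lett. **108**, 173202 (2012).
8. D. P. Clougherty and Y. Zhang, Phys. Rev. Lett. **109**, 120401 (2012); arXiv:1112.4544.
9. S. Fournais and E. Skibsted, Math. Z. **248**, 593 (2004); arXiv:math-ph/0306051.
10. E. Skibsted, arXiv:1106.4654.
11. E. Skibsted and X. P. Wang, arXiv:2304.11904.
12. V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).
13. V. Georgescu, C. Gérard, and J. S. Møller, Commun. Math. Phys. **249**, 29 (2004).
14. F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6.
15. E. Mourre, Commun. Math. Phys. **78**, 391 (1981).
16. S. O. Åks, J. Math. Phys. **6**, 516 (1965).
17. F. Bloch and A. Nordsieck, Phys. Rev. **52**, 54 (1937).
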